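\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\a{\alpha}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\ii{{\rm i}}
\def\Re{{\rm Re}\,}
\def\dimh{{\rm dim}_{_{\rm H}}}
\def\dimp{{\rm dim}_{_{\rm P}}}
\def\Dim{{\rm Dim}_g\,}
\def\cR{{\cal R}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}

\begin{document}

\title{Uniform Hausdorff and Packing Dimensions of the Inverse Images
of Harmonizable Fractional Stable Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $(N,d)$ harmonizable fractional $\a$-stable sheet with index
$H\in(0,1)^N$, where $\sum_j 1/H_j>d$. For every $\a\in(0,2]$ we prove that,
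with probability one, the formula of Bierm\'e, Lacaux and Xiao gives the
Hausdorff dimension of $X^{-1}(F)$ for all nonempty Borel sets
$F\subseteq\R^d$ simultaneously. Ayache, Shieh and Xiao stated this for
$\a\in[1,2]$, on an event of positive probability.

We also determine the packing dimension of all these inverse images. It is a
dimension profile of $F$, and in general it is not a function of the packing
dimension of $F$. The main ingredient of both results is an equidistribution
property of the level sets of $X$.
\end{abstract}

Running head: Inverse Images of Harmonizable Fractional Stable Sheets

{\it AMS Classification numbers}: 60G52; 60G17; 60G60; 28A80.

\section{Introduction}

Let $0<\a\le2$ and $0<H_1\le\cdots\le H_N<1$. The $(N,d)$ harmonizable
fractional stable sheet is the $\R^d$-valued random field
\begin{equation}\label{def}
X(t)=\Re\int_{\R^N}f_\a(t,\la)\,M(d\la),\qquad
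f_\a(t,\la)=\prod_{j=1}^N\frac{e^{\ii t_j\la_j}-1}{|\la_j|^{H_j+1/\a}},
\end{equation}
where the $d$ components of $M$ are independent, complex, rotationally
invariant $\a$-stable random measures with Lebesgue control measure. For
$\a=2$ it is a fractional Brownian sheet. For all $b_1,\ldots,b_N>0$,
\begin{equation}\label{scal}
\{X(b_1t_1,\ldots,b_Nt_N)\}\stackrel d=\{b_1^{H_1}\cdots b_N^{H_N}X(t)\}.
\end{equation}
We assume throughout that $Q:=\sum_j1/H_j>d$, put $\eta=Q-d$, and study the
sets $X^{-1}(F)=\{t\in(0,\infty)^N:X(t)\in F\}$.

A formula for the dimension of $X^{-1}(F)$ is called uniform if its
exceptional event does not depend on $F$. Such formulas are due to Kaufman
(1985) for Brownian motion, to Monrad and Pitt (1987) for isotropic Gaussian
fields, and to Song, Xiao and Yang (2018) and Park, Xiao and Yang (2020) for
L\'evy processes. For $\a=2$ and fixed $F$, Bierm\'e, Lacaux and Xiao (2009)
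showed that the essential supremum of $\dimh X^{-1}(F)$ is $\beta(\dimh F)$,
where
\begin{equation}\label{beta}
\beta(\gamma)=\min_{1\le k\le N}\Big\{\sum_{j=1}^k\frac{H_k}{H_j}+N-k-H_k(d-\gamma)\Big\},
\end{equation}
and they asked for a uniform version. The closest work to ours is Ayache,
Shieh and Xiao (2020), cited below as [ASX] with the numbering of its arXiv
version. Theorem 3.9 there states, for $\a\in[1,2]$, that almost surely
$\dimh X^{-1}(F)=\beta(\dimh F)$ for all Borel subsets $F$ of the set
${\cal O}$ where the local time is positive, and that
$\P\{{\cal O}=\R^d\}>0$. Three of the problems left open in [ASX] are to show
that this probability is one, to treat $\a<1$, and to find the packing
dimension of $X^{-1}(F)$. Theorem \ref{main} below solves all three.

We cannot use Theorem 3.9 of [ASX], because its proof has a gap in the
anisotropic case. For the lower bound, a Euclidean ball of radius about
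$2^{-n/H_k}$ is covered there by at most $c\prod_{j>k}2^{n(1/H_j-1/H_k)}$
rectangles with sides $2^{-n/H_j}$. This quantity tends to $0$ if $H_k<H_N$,
while the number of rectangles needed is of order
$\prod_{j<k}2^{n(1/H_j-1/H_k)}$. So the step is valid only if
$H_1=\cdots=H_N$. The difficulty is that $F$ may depend on the path, and might
be chosen so that the level sets $X^{-1}(x)$, $x\in F$, crowd into few
Euclidean cubes. Most of our work goes into excluding this, and it is needed
even for fractional Brownian sheets.

In Section \ref{S2} we compare $X$ with the Gaussian sheet by means of the
Tur\'an--Nazarov inequality. This gives continuous local times for all $\a$,
and we show that ${\cal O}=\R^d$ almost surely. In Section \ref{S3} we prove
the equidistribution property. It resembles the defining property of a
randomness extractor (Nisan and Zuckerman (1996)), and its proof borrows the
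broad--narrow dichotomy of Bourgain and Guth (2011). Section \ref{S4} contains
the dimension results. There we follow the mass of a measure through a chain
of scales, in the spirit of Hochman and Shmerkin (2012), and use a dimension
profile modelled on those of Falconer and Howroyd (1997). We end with some
remarks and open questions.

For vectors, $|\cdot|$ is the maximum norm, and $B(x,r)$ is the closed ball in
this norm. For sets, $|\cdot|$ is Lebesgue measure. We put $T=[1,2)^N$ and
$\rho(s,t)=\sum_j|s_j-t_j|^{H_j}$. For an integer $v\ge0$, let
$h_j(v)=2^{-\lfloor v/H_j\rfloor}$ and let ${\cal I}_j(v)$ be the partition of
$[1,2)$ into dyadic intervals of length $h_j(v)$. For
$J\subseteq\{1,\ldots,N\}$, $\cR_J(v)$ is the product of the partitions
${\cal I}_j(v)$, $j\in J$; we write $\cR(v)$ when $J=\{1,\ldots,N\}$. Positive
constants $c,c_0,c_1,\ldots$ depend only on $\a,H,d$, and $c(\cdot)$ depends
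also on its arguments. The letter $C$ denotes a finite random constant. The
unnumbered constants may change from line to line.

\section{Local nondeterminism and local times}\label{S2}

\subsection{Preliminary results}

Let $B^H$ be the real fractional Brownian sheet. We collect three known facts.
For (i) see Xiao (2010), quoted as Lemma 3.5 in [ASX], and Ayache and Xiao
(2005) when $\a=2$. Part (ii) is due to Wu and Xiao (2007), and (iii) to
Nazarov (1994).

\begin{lemma}\label{known}
\begin{itemize}
\item[(i)] $X$ has a continuous version, and almost surely, for each $\ep>0$,
$|X(s)-X(t)|\le C\rho(s,t)^{1-\ep}$ on $[1,2]^N$.
\item[(ii)] For $t,t^1,\ldots,t^n\in[1,2]^N$,
${\rm Var}(B^H(t)\mid B^H(t^1),\ldots,B^H(t^n))\ge c\sum_j\min_l|t_j-t^l_j|^{2H_j}$.
\item[(iii)] If $p(\xi)=\sum_{l=0}^nu_le^{\ii s_l\xi}$ with $s_l$ real, and $E$
is a subset of positive measure of an interval $I$, then
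$\sup_I|p|\le(c|I|/|E|)^n\sup_E|p|$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{comp}
For all $\a\in(0,2]$, $t^1,\ldots,t^n\in\R^N$ and $u\in\R^n$,
\[
\Big\|\sum_lu_lf_\a(t^l,\cdot)\Big\|_{L^\a}\ge c(n)\Big\|\sum_lu_lf_2(t^l,\cdot)\Big\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{known}(iii) to the set $E$ on which $|p|^\a$ is at most twice
its mean over $I$. This gives $\sup_I|p|^\a\le c(n)|I|^{-1}\int_I|p|^\a$. The
function $P(\la)=\sum_lu_l\prod_j(e^{\ii t_j^l\la_j}-1)$ is such a sum in each
variable. By iteration, the same inequality holds for $P$ on every rectangle.
For a block $I=\prod_j\{2^{k_j}\le\pm\la_j<2^{k_j+1}\}$, with one sign chosen
in each factor, put $b_I=2^{-\sum_jk_jH_j}\sup_I|P|$. The left side of the
assertion is at least $c(n)(\sum_Ib_I^\a)^{1/\a}\ge c(n)(\sum_Ib_I^2)^{1/2}$,
and the norm on the right is at most $c(\sum_Ib_I^2)^{1/2}$.
\end{proof}

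With Lemma \ref{known}(ii), this gives sectorial local nondeterminism for all
$\a$, with a constant depending on $n$. That property was proved by Xiao
(2011) for $\a\ge1$. For $\a<1$, local nondeterminism was known for fields
with stationary increments (Ayache and Xiao (2016)); see Remark 3.2 in [ASX].

\subsection{Local times}

The local time $L(\cdot,I)$ is the density of the image under $X$ of Lebesgue
measure on $I$. Given Proposition \ref{comp}, the next proof follows the usual
lines; compare Ayache, Wu and Xiao (2008). The count in (iii) is that of
Monrad and Pitt (1987) and [ASX].

\begin{proposition}\label{LT}
Almost surely, $X$ has local times with the following properties.
\begin{itemize}
\item[(i)] Each $L(x,\cdot)$ is a measure on $(0,\infty)^N$ carried by
$X^{-1}(x)$, and $L(\cdot,I)$ is continuous for every compact rectangle $I$.
\item[(ii)] For each $\ep>0$, $\sup_xL(x,R)\le C2^{-v(\eta-\ep)}$ for all $v$
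and all $R\in\cR(v)$.
\item[(iii)] For each $\ep>0$ and all $v,x$, at most $C2^{v(\eta+\ep)}$
rectangles $R\in\cR(v)$ satisfy $X(\overline R)\cap B(x,2^{-v})\ne\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
By (\ref{scal}) it suffices to work on $T$. For
${\bf t}=(t^1,\ldots,t^n)\in T^n$, let $\Sigma$ be the covariance matrix of
$(B^H(t^l))_l$, and let $\sigma_l^2$ be the conditional variance of $B^H(t^l)$
given the other entries. Then $|u_l|\sigma_l\le(u^\top\Sigma u)^{1/2}$ for
$u\in\R^n$. By Proposition \ref{comp} and a linear change of variables, the
characteristic function $\varphi_{\bf t}$ of $(X(t^l))_l$ satisfies, for
$0\le\gamma\le1$,
\begin{equation}\label{four}
\int_{\R^{dn}}\varphi_{\bf t}(u^1,\ldots,u^n)\prod_l|u^l|^\gamma\,du
\le c(n)(\det\Sigma)^{-d/2}\prod_l\sigma_l^{-\gamma}.
\end{equation}

Let $I\subseteq T$ be a rectangle and $0<d'<Q$. Since $\rho$-balls of radius
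$r$ have volume $cr^Q$, we have
$\int_I\rho(t,a)^{-d'}dt\le c(d')|I|^{1-d'/Q}$ for every $a$. Write
$\det\Sigma$ as a product of successive conditional variances. By Lemma
\ref{known}(ii), the $l$th one ($l\ge2$) is at least $c\min_a\rho(t^l,a)^2$,
where $a$ runs over the at most $n^N$ points whose coordinates are taken from
$t^1,\ldots,t^{l-1}$. Integrating in $t^n,\ldots,t^1$ gives
\[
\int_{I^n}(\det\Sigma)^{-d'/2}d{\bf t}\le c(n,d')|I|^{n(1-d'/Q)}.
\]
Also $\int_{T^n}\prod_l\sigma_l^{-1/2}d{\bf t}<\infty$. Indeed,
$\sigma_l\ge c\min_{l'\ne l}|t_1^l-t_1^{l'}|^{H_1}$, and each gap between
consecutive first coordinates occurs at most twice in the product.

For small $\ep>0$ take $d'=d/(1-\ep)$ and $\gamma\in\{0,\ep/2\}$. By
H\"older's inequality, the integral of (\ref{four}) over $I^n$ is at most
$c(n,\ep)|I|^{n(\eta/Q-\ep)}$. The Fourier formulas of Geman and Horowitz
(1980) for the moments of local times, reproduced in the proof of Lemma 3.8 in
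[ASX], now show that $L$ exists and that for even $n$
\[
\E L(x,I)^n+|x-y|^{-n\ep/2}\,\E|L(x,I)-L(y,I)|^n\le c(n,\ep)|I|^{n(\eta/Q-\ep)}.
\]
Kolmogorov's theorem yields a version of $L(x,\prod_j[1,t_j])$ that is
continuous in $(x,t)$. For large $n$ it also bounds
$\E\sup_{|x|\le r}L(x,I)^n$ by $c(n,\ep,r)|I|^{n(\eta/Q-\ep)}$. By continuity,
$L(\cdot,I)$ is nonnegative and vanishes off $X(\overline I)$, which gives
(i). Part (ii) follows from the Borel--Cantelli lemma, because
$\#\cR(v)\le2^{vQ}$ and $X(T)$ is bounded. The rectangles counted in (iii)
have volume at least $2^{-vQ}$ and are mapped into $B(x,C2^{-v(1-\ep/d)})$.
Since $L(\cdot,T)$ is bounded, (iii) follows.
\end{proof}

\begin{proposition}\label{pos}
Almost surely, $L(x,(0,\infty)^N)>0$ for every $x\in\R^d$.
\end{proposition}

\begin{proof}
The map $\tau X(t)=2^{-H_1}X(2t_1,t_2,\ldots,t_N)$ preserves the law of $X$.
If a linear combination of values of a component of $X$ has kernel $f$, the
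same combination for $\tau^mX$ has kernel
$f_m(\la)=2^{m/\a}f(2^m\la_1,\la_2,\ldots,\la_N)$. For $f,\tilde f\in L^\a$ we
have $\int|\tilde f+f_m|^\a\to\int|\tilde f|^\a+\int|f|^\a$, by approximation
with functions compactly supported in $\{\la_1\ne0\}$. So the joint
characteristic functions factor in the limit, and $\tau$ is mixing.

The density of $X(t)$ at $0$ is positive, so $\E L(0,T)>0$. Hence for some
$r>0$ the event $\{\inf_{|x|\le r}L(x,T)>0\}$ has positive probability. By
ergodicity, $\tau^mX$ almost surely belongs to this event for infinitely many
$m$. For each such $m$, $L(x,(0,\infty)^N)>0$ whenever $|x|\le2^{mH_1}r$.
\end{proof}

\section{Equidistribution of the level sets}\label{S3}

The local time of a rectangle of $\cR(v)$ is at most about $2^{-v\eta}$. The
goal of this section is to show that a sparse constraint on some of the
coordinates lowers this bound, for all but a few values of the other
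coordinates. The constraint and the level $x$ may depend on the path.

\begin{proposition}\label{key}
For each $\theta\in(0,1)$ there are $\kappa>0$ and an integer $v_*\ge1$ such
that almost surely the following holds. Let $v<v'$ be multiples of $v_*$, with
$v'$ large enough and $w:=v'-v\ge\theta v'$. Let $J$ be a nonempty proper
subset of $\{1,\ldots,N\}$, let $P\in\cR_{J^c}(v)$, and let $S\subseteq P$ be
any union of members of $\cR_{J^c}(v')$ with $|S|\le2^{-\theta w}|P|$. Then
\[
\sup_xL(x,I\times S)\le2^{-v\eta-\kappa w}
\]
for all but at most $2^{(Q+1)w}$ rectangles $I\in\cR_J(v)$.
\end{proposition}

We fix some notation. An integer $b\ge2$ and a number $\ep\in(0,1)$ will be
chosen in terms of $\theta$. After that, $K$ will be a sufficiently large
power of $2$. Put $\ell=K^b$, $v_*=\log_2\ell$ and $\cR_i=\cR(iv_*)$. We call
$i$ a \emph{level}, and write $R_i(s)$ for the member of $\cR_i$ containing
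$s$. Let $o_R$ be the lower corner of $R\in\cR_i$. The children of $R$ in
$\cR_{i+1}$ have corners $o_R+a$, where the \emph{digit} $a$ runs over a
product set $\cA_i=\prod_j\cA_{i,j}$. We have $\#\cA_{i,j}\le2\ell^{1/H_j}$
and $\#\cA_i\le2^N\ell^Q\le\ell^{Q+1}$.

For $\a<2$ we realize each component of $M$ by its LePage series (Samorodnitsky
and Taqqu (1994)). It is a constant multiple of $\sum Ae^{\ii\phi}\delta_\la$,
where the points $(A,\la)$ form a Poisson process with intensity
$A^{-1-\a}dA\,d\la$ and the phases $\phi$ are independent and uniform. Let
$\Lambda=\sum A^2\delta_\la$, the sum running over all components. For $\a=2$,
let $\Lambda$ be Lebesgue measure. We use two standard facts, as do Bierm\'e
and Lacaux (2009). First, let $\xi$ be a sum of real parts of integrals, one
for each component, whose kernels are dominated by $W\in L^\a$. Given all the
points $(A,\la)$, Hoeffding's inequality bounds the probability of
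$\{\xi>y\}$ by $\exp(-cy^2/\int W^2d\Lambda)$. Second,
$\E(\int W^2d\Lambda)^{\a/4}\le c\|W\|_{L^\a}^{\a/2}$.

\subsection{An additive approximation}

Put $[\la]=\max_j|\la_j|^{H_j}$, and let $\cC_j$ be the set of $\la$ for which
$j$ is the first index attaining this maximum. With $e_j$ the $j$th unit
vector, define for $R\in\cR_i$
\[
Y_{R,j}(a_j)=\ell^i\,\Re\int_{\cC_j\cap\{[\la]\le\ell^{i+1}\}}f_\a(o_R+a_je_j,\la)\,M(d\la),
\qquad a_j\in\cA_{i,j}.
\]
If $R=R_i(s)$ and $a$ is the digit of $R_{i+1}(s)$, put
$\Delta_i(s)=\ell^iX(s)-\sum_jY_{R,j}(a_j)$.

\begin{lemma}\label{approx}
If $K$ is large, then almost surely, for all large $m$ and all $s\in T$, at
most $\ep m$ levels $i<m$ satisfy $|\Delta_i(s)|>K/\ell$.
\end{lemma}

\begin{proof}
For $\la\in\cC_j$ let
\[
W(\la)=\prod_{k=1}^N\frac{\min(1,|\la_k|)}{|\la_k|^{H_k+1/\a}}\prod_{k\ne j}(1+|\la_k|)^{H_k/2}.
\]
Let ${\cal S}_0=\{[\la]\le1\}$ and ${\cal S}_p=\{2^{p-1}<[\la]\le2^p\}$ for
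$p\ge1$. Direct integration gives $\|W1_{{\cal S}_p}\|_{L^\a}\le c2^{-p}$.

Where $[\la]>\ell^{i+1}$, the kernel of $\ell^{-i}\Delta_i(s)$ is
$f_\a(s,\la)$, which is bounded by $cW$. On
$\cC_j\cap\{[\la]\le\ell^{i+1}\}$ it is $f_\a(s,\la)-f_\a(o_R+a_je_j,\la)$,
which is bounded by
\[
cW\Big\{\ell^{-(i+1)/H_j}(1+[\la])^{1/H_j}+\sum_{k\ne j}\ell^{-i/H_k}(1+[\la])^{1/H_k-1/2}\Big\}.
\]
Put $c_0=\frac12\min(1,1/H_N-1)$ and $y=(1+[\la])\ell^{-i-1}\le2$. The first
term in braces is $y^{1/H_j}$, and the $k$th is at most
$\ell^{1/H_k-c_0(i+1)}y^{1/H_k-c_0}$. For $i\ge i_0:=1/(c_0H_1)$, all of them
are at most $cy^{1+c_0}$. So for $i\ge i_0$ the kernel of $\ell\Delta_i(s)$ is
bounded on ${\cal S}_p$ by
\begin{equation}\label{ker}
c\,2^{-c_0|p-(i+1)v_*|}\,2^pW.
\end{equation}

Let $\zeta_p=2^{2p}\int_{{\cal S}_p}W^2d\Lambda$ and
$\chi_i=\sum_p2^{-c_0|p-(i+1)v_*|}\zeta_p$. The variables $\zeta_p^{\a/8}$ are
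independent and bounded in $L^2$. By subadditivity of $y\mapsto y^{\a/8}$ and
the strong law of large numbers, $\sum_{i<m}\chi_i^{\a/8}\le cmv_*$ for large
$m$. Thus $\chi_i>K$ for at most $cmv_*K^{-\a/8}\le\ep m/4$ levels $i<m$.

Condition on the points $(A,\la)$. Let $I$ be a set of at least $\ep m/2$
levels in $[i_0,m)$ with $\chi_i\le K$. For each $i\in I$ choose a coordinate
of $\ell\Delta_i(s)$ and a sign, and add the resulting numbers. By (\ref{ker}),
the kernel of the sum is dominated by a function whose squared
$L^2(\Lambda)$ norm is at most
\[
c\sum_p\zeta_p\Big(\sum_{i\in I}2^{-c_0|p-(i+1)v_*|}\Big)^2\le c\sum_{i\in I}\chi_i\le cK\,\#I.
\]
So the sum exceeds $K\#I/2$ with probability at most $e^{-cK\ep m}$. There are
at most $(2d+1)^m\ell^{2Qm}$ choices of $I$, of the coordinates and signs, and
of a corner $s$ of a member of $\cR_{2m}$. For large $K$ the Borel--Cantelli
lemma proves the assertion for these corners, with $K/2$ in place of $K$.
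Finally, if $s'$ is the corner of $R_{2m}(s)$, then
$\ell|\Delta_i(s)-\Delta_i(s')|\le\ell^m|X(s)-X(s')|\le1$ for $i<m$ and large
$m$, by Lemma \ref{known}(i).
\end{proof}

\subsection{A decoupling lemma}

When $\a<2$, distant pieces of the path are not asymptotically independent,
since they share the amplitudes $A$. We shall use the phases instead. Call
real numbers $z_1,\ldots,z_k$ \emph{$\Xi$-dissociated} if
$|\sum m_pz_p|\ge\Xi$ for every nonzero integer vector $(m_p)$ with
$\sum m_p=0$ and $\max|m_p|\le\Xi$. For $k=1$ the condition is empty.

Fix $j$ and an integer $n\ge2$. A prime on $t$ or $\la$ denotes the coordinates
other than the $j$th, and $G(t',\la')$ is the product of the corresponding
factors of $f_\a$. On $[1,2]^{N-1}\times[1,2]^{N-1}$, $|G|$ lies between two
positive constants. Put $K'=2K^{1/H_j}$, $\Gamma=[4n,8n]\times[1,2]^{N-1}$ and
\[
V(z,t')=\Re\int_\Gamma e^{\ii z\xi}\,\xi^{-H_j-1/\a}\,G(t',\la')\,M(d\xi,d\la').
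\]

\begin{lemma}\label{dec}
There is a constant $c_1$, independent of $n$, with the following property.
For $K\ge c(n)$ there is an event $\Omega_0$, determined by $M$ on $\Gamma$,
with $\P(\Omega_0)\ge1-1/K$, and for all $k\ge1$ and $\delta\in(0,1]$ there is
$\Xi$, such that the following holds.

Let $z_1,\ldots,z_k$ be $\Xi$-dissociated and $t'_p\in[1,2]^{N-1}$. For each
$p$, let $s_{p,1},\ldots,s_{p,n}\in[0,K']$ be at mutual distances at least $1$.
Put ${\bf V}=(V(z_p+s_{p,l},t_p'))_{p,l}\in\R^D$, where $D=dnk$. If
$\Psi,\Psi'\ge0$ are Borel functions and $\Psi(y)\le\Psi'(y')$ whenever
$|y-y'|\le\delta$, then
\[
\E[1_{\Omega_0}\Psi({\bf V})]\le K^{c_1nk}\sup_{y\in\R^D}\int_{y+[0,1]^D}\Psi'.
\]
\end{lemma}

\begin{proof}
For $u\in\R^n$ put $\psi_p(u,\xi)=\sum_lu_le^{\ii\xi s_{p,l}}$. Expanding the
square and using the separation of the $s_{p,l}$, we get
\begin{equation}\label{ing}
\frac1{4n}\int_{4n}^{8n}|\psi_p(u,\xi)|^2d\xi\ge\frac12\sum_lu_l^2.
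\end{equation}

Suppose first that $\a=2$, and let $\Omega_0$ be the whole space. Covariances
between entries with different $p$ tend to $0$ uniformly as $\Xi\to\infty$,
by integration by parts. By (\ref{ing}), for large $\Xi$ the eigenvalues of the
covariance matrix of ${\bf V}$ lie between $1/c(n)$ and $c(n)$. So the density
of ${\bf V}$ is at most $c(n)^D\exp(-\sum y_e^2/c(n))$, and we conclude by
summing over unit cubes.

Now let $\a<2$. Since $|\partial_\xi\psi_p|\le nK'|u|$, (\ref{ing}) shows that
$|\psi_p(u,\cdot)|\ge|u|/2$ on some subinterval of $[4n,8n]$ of length
$1/(5nK')$. Divide $[4n,8n]$ into at most $c(n)K'$ equal cells, so short that
every such subinterval contains $2n+2$ cells. Put
$\varsigma=K^{-(1+1/H_1)\max(1,1/\a)}$. Let $\Omega_0$ be the event that, for
each component and each cell, there is a Poisson point with $\xi$ in the cell,
$\la'\in[1,2]^{N-1}$ and $A\in[\varsigma,2\varsigma]$. Each of these regions
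has intensity at least $K/c(n)$, so $\P(\Omega_0)\ge1-1/K$ for large $K$.

On $\Omega_0$, select one point at random in each region. Condition on all the
other points with their phases, and on the values $A,\la'$ of the selected
ones. What remains random is the family of pairs $(\xi,\phi)$ of the selected
points. These pairs are independent, and each is uniform on the product of its
cell and the circle. The contribution ${\bf V}'$ of the selected points to
${\bf V}$ satisfies $|{\bf V}'|\le c(n)K'\varsigma\le1$.

The characteristic function of one component of ${\bf V}'$ at
$(u^1,\ldots,u^k)\in(\R^n)^k$ is the product over the cells of
\begin{equation}\label{cell}
\E\exp\Big(\ii\sum_p\Re\big[e^{\ii(\phi+\xi z_p)}w_p(\xi)\big]\Big),\qquad
w_p(\xi)=cA\,\xi^{-H_j-1/\a}G(t_p',\la')\psi_p(u^p,\xi).
\end{equation}
As $\Xi\to\infty$, the vector $(\xi,\phi+\xi z_1,\ldots,\phi+\xi z_k)$, with
the angles taken modulo $2\pi$, converges in law to the uniform distribution
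on the product of the cell and the $k$-torus. To see this, consider
$\E\exp\ii(r\xi+\sum m_p(\phi+\xi z_p))$ with $r$ real and $(m_p)\ne0$. It
vanishes if $\sum m_p\ne0$, and otherwise it tends to $0$ by dissociation.
For $|u^p|\le1/\delta$ the integrands in (\ref{cell}) form a bounded
equicontinuous family of functions of this vector. So (\ref{cell}) converges
to $\E\prod_pJ_0(|w_p(\xi)|)$, uniformly in all parameters, where $J_0$ is the
Bessel function.

We have $|J_0(x)|\le\min(1,cx^{-1/2})$, and for each $p$ there are $2n+2$ cells
on which $|w_p|\ge\varsigma|u^p|/c(n)$. The product of the limits is therefore
at most $\prod_pc(n)(1+\varsigma|u^p|)^{-n-1}$ in modulus, and its integral is
at most $(c(n)/\varsigma)^{nk}$. Esseen's concentration inequality gives, for
large $\Xi$,
\[
\sup_y\P\{|{\bf V}'-y|\le\delta\}\le(c\delta)^D\int_{|u|\le1/\delta}
|\E e^{\ii\langle u,{\bf V}'\rangle}|\,du\le(c(n)\delta/\varsigma)^D.
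\]
Now use $\Psi({\bf V})\le(2\delta)^{-D}\int_{B({\bf V},\delta)}\Psi'$ and
$|{\bf V}'|\le1$. The conditional expectation of $\Psi({\bf V})$ is at most
$(c(n)/\varsigma)^D\sup_y\int_{y+[0,1]^D}\Psi'$, which proves the lemma.
\end{proof}

\subsection{Spreading of measures}

Let $\pi_{R,j}$ be the image under $Y_{R,j}$ of the uniform probability on
$\cA_{i,j}$. For a finite measure $\nu$ on $\R^d$, put
$\nu^*(r)=\sup_x\nu(B(x,r))$ and
\[
\Theta_j(\nu,q_0)=\max_{0\le q\le q_0}K^{-q/H_j-(q_0-q)d}\,\nu^*(K^{-q}),
\]
where $q$ and $q_0$ are integers. With $c_2=c_1+1/H_1+2$, we say that
$\pi_{R,j}$ \emph{spreads} $\nu$ if
\begin{equation}\label{spread}
(\nu*\pi_{R,j})^*(K^{-q_0})\le K^{c_2}\,\Theta_j(\nu,q_0)\qquad\hbox{for all }0\le q_0<b.
\end{equation}

\begin{lemma}\label{spr}
Let $K$ be large in terms of $b$ and $\ep$, and fix $j$. Let ${\cal U}_i$,
$i\ge0$, be sets of labels with $\sup_i\#{\cal U}_i<\infty$. For $R\in\cR_i$
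and $U\in{\cal U}_i$, let $\nu_{R,U}$ be a finite random measure supported on
at most $\ell^{Q+1}$ points and determined by $M$ outside $\cC_j$. Then there
is $k_0<\infty$ such that almost surely the following holds for all large $m$,
all $m_0<m$ and all sequences $U_i\in{\cal U}_i$.

The points $s\in T$ for which $\pi_{R_i(s),j}$ fails to spread
$\nu_{R_i(s),U_i}$ at more than $\ep m$ levels $i\in[m_0,m)$ have their $j$th
coordinates in at most $k_0$ intervals of ${\cal I}_j(m_0v_*)$. If every
${\cal U}_i$ is a singleton, then $k_0=0$.
\end{lemma}

\begin{proof}
Put $\omega=2b(Q+3)/\ep$ and fix an integer $n\ge b(2Q+d+2+\omega)$. We take
$K$ large in terms of $n,b,\ep$. Then we choose $k\ge1$ with
$\ell^k\ge\sup_i\#{\cal U}_i$, taking $k=1$ in the singleton case. Finally, we
take an integer $\Xi$ for which Lemma \ref{dec} holds with $\delta=1/\ell$ and
with any number $k'\le k$ of points $z_p$.

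\emph{Step 1: a failure is visible at one scale.} Fix $R\in\cR_i$ and
$\nu\ne0$, and write $Y=Y_{R,j}$, $\cA=\cA_{i,j}$. The partition
${\cal I}_j((ib+q)\log_2K)$ divides $\cA$ into at most $2\ell^Q$
\emph{$q$-blocks}, each with at most $2K^{-q/H_j}\#\cA$ elements. An $n$-tuple
is \emph{$q$-separated} if it lies in one $q$-block and its entries lie in
distinct, nonadjacent $(q+1)$-blocks.

Suppose that (\ref{spread}) fails for $q_0$, at a ball $B(x_0,\delta)$ with
$\delta=K^{-q_0}$. Write $\Theta=\Theta_j(\nu,q_0)$ and give $a\in\cA$ the
weight $\nu(B(x_0-Y(a),\delta))/\#\cA$. The total weight exceeds
$K^{c_2}\Theta$, and each $q_0$-block has weight at most $2\Theta$. Take the
largest $q\le q_0$ for which some $q$-block has weight greater than
$K^{c_2}(4n)^{-q}\Theta$. Then $q<q_0$, and each $(q+1)$-block inside this
block carries at most a fraction $1/(4n)$ of its weight. Choose the entries of
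a $q$-separated tuple in this block one after another. At least a quarter of
its weight is available each time. So the products of the weights, summed over
these tuples, exceed $(K^{c_2}(4n)^{-b-1}\Theta)^n$. Define
\[
\Psi_{q_0}(y_1,\ldots,y_n)=\delta^{-d}\int_{\R^d}\prod_l\nu(B(x-y_l,2\delta))\,dx,
\]
\[
Z_q(R,\nu)=\sum_{q<q_0<b}\ \sum_{(a^l)\ q\text{-separated}}
\frac{\Psi_{q_0}(Y(a^1),\ldots,Y(a^n))}{(\#\cA\cdot\Theta_j(\nu,q_0))^n}.
\]
Restricting the integral to $B(x_0,\delta)$, we see that a failure implies
\begin{equation}\label{type}
Z_q(R,\nu)\ge\big(K^{c_2}(4n)^{-b-1}\big)^n
\end{equation}
for some $q\le b-2$. We call (\ref{type}) a \emph{failure of type $q$}. The
zero measure is always spread, and we set $Z_q(R,0)=0$.

\emph{Step 2: simultaneous failures.} Fix $i$ and $q\le b-2$. Put
$h=h_j((ib+q+1)\log_2K)$ and
\[
\Gamma_{i,q}=\{\la:4n\le h\la_j\le8n,\ \la'\in[1,2]^{N-1}\}
\subseteq\cC_j\cap\{\ell^i<[\la]\le\ell^{i+1}\}.
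\]
The substitution $\xi=h\la_j$ turns $h^{1/\a}M$ on $\Gamma_{i,q}$ into a copy
of $M$ on $\Gamma$. Let $V$ and $\Omega_{i,q}$ be the corresponding field and
event of Lemma \ref{dec}. Let $R^1,\ldots,R^{k'}\in\cR_i$, $k'\le k$, be such
that $(z_p/h)_p$ is $\Xi$-dissociated whenever each $z_p$ lies in the $j$th
side of $R^p$. We claim that, for any label $U$ and given $M$ outside
$\Gamma_{i,q}$,
\begin{equation}\label{joint}
\P\{\Omega_{i,q},\hbox{ and every }(R^p,\nu_{R^p,U})\hbox{ has a failure of type }q\}
\le\ell^{-\omega k'}.
\end{equation}

Expand $\prod_pZ_q(R^p,\nu_{R^p,U})$ and consider one term. Let $z_p$ be the
left endpoint of the interval defining the $q$-block of the $p$th tuple, and
write the $j$th coordinates of the corresponding points as $z_p+hs_{p,l}$. The
$s_{p,l}$ satisfy the hypothesis of Lemma \ref{dec}, and
\[
Y_{R^p,j}(a^{p,l})=y_{p,l}+\sigma V(z_p/h+s_{p,l},o'_{R^p})+\tilde y_p,\qquad
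\sigma=\ell^ih^{H_j}\in[K^{-q-1},2K^{-q-1}].
\]
Here $y_{p,l}$ is fixed by the conditioning. The term $\tilde y_p$ comes from
the $-1$ in the $j$th factor of $f_\a$. It does not depend on $l$, so it does
not affect $\Psi_{q_0}$. Since $\sigma/\ell\le\delta$, we may apply Lemma
\ref{dec}, obtaining $\Psi'$ by replacing each radius $2\delta$ with
$3\delta$.

Put $\Upsilon=(\delta K^{q+1})^d\nu^*(K^{-q-1})$. The average of
$\nu(B(x-y,3\delta))$ over $y$ in a cube of side $\sigma$ is at most
$c\Upsilon$. Use this for $y_2,\ldots,y_n$ and then integrate in $x$. The
average of the $p$th factor of $\Psi'$ over a product of such cubes is thus at
most $c^n\nu(\R^d)\Upsilon^{n-1}$. We have
$\nu(\R^d)\le\ell^{Q+1+d}\Upsilon$ by the hypothesis on the support, and
$\Upsilon\le K^{(q+1)/H_j}\Theta_j(\nu,q_0)$. Summing over $q_0$, the blocks
and the tuples gives
\[
\E\Big[1_{\Omega_{i,q}}\prod_pZ_q(R^p,\nu_{R^p,U})\Big]
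\le\Big(\ell^{2Q+d+2}\big(cK^{c_1+1/H_j}\big)^n\Big)^{k'}.
\]
By (\ref{type}) and Markov's inequality, the probability in (\ref{joint}) is at
most $(\ell^{2Q+d+2}K^{-n})^{k'}$ once $K\ge c(4n)^{b+1}$. The choice of $n$
gives (\ref{joint}).

\emph{Step 3: the union bound.} Call the level $i$ \emph{good} if all the
events $\Omega_{i,q}$ occur. Levels are good independently, each with
probability at least $1-b/K$. So almost surely, for large $m$, all but
$\ep m/2$ levels $i<m$ are good.

There is $k_0$ such that any $k_0+1$ distinct integers contain $k$ that are
$(k+1)\Xi$-dissociated. Indeed, they can be chosen one at a time, since the
earlier choices exclude a bounded number of values. For $k=1$ we take $k_0=0$.
Suppose that the conclusion of the lemma fails at $m$. Then there are points
$s^1,\ldots,s^k$, each with more than $\ep m$ failing levels, whose $j$th
coordinates lie in intervals of ${\cal I}_j(m_0v_*)$ whose left endpoints,
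divided by $h_j(m_0v_*)$, are $(k+1)\Xi$-dissociated. The rectangles
$R_i(s^p)$ then satisfy the hypothesis of Step 2 for every $i\ge m_0$.

At each good level $i$, let $q_i$ be the most frequent type of failure among
these points, and let $\Pi_i$ be the set of $p$ with a failure of that type.
At the other levels put $\Pi_i=\emptyset$. Then
$\sum_i\#\Pi_i\ge\ep mk/(2b)$.

Now fix $m_0$, the labels, the rectangles $R_m(s^p)$ and the pairs
$(q_i,\Pi_i)$, subject to these conditions. There are at most
$m\,\ell^{km}\ell^{Qkm}(b2^k)^m\le m\,\ell^{(Q+2)km}$ choices. The event in
(\ref{joint}) at a level $i'<i$ is determined by $M$ on
$\cC_j^c\cup\{[\la]\le\ell^i\}$, which is disjoint from $\Gamma_{i,q_i}$. By
successive conditioning, all the prescribed events occur with probability at
most $\ell^{-\omega\sum\#\Pi_i}\le\ell^{-(Q+3)km}$. Since
$\sum_mm\,\ell^{-km}<\infty$, the Borel--Cantelli lemma completes the proof.
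\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of Proposition \ref{key}]
For $J'\subseteq\{1,\ldots,N\}$, let $\pi_{R,J'}$ be the convolution of the
$\pi_{R,j}$, $j\in J'$, with $\pi_{R,\emptyset}=\delta_0$. Call $R$
\emph{regular} if $\pi_{R,j}$ spreads $\pi_{R,J'}$ whenever $j\notin J'$. By the
singleton case of Lemma \ref{spr}, for large $m$ every $s$ has at most
$c\ep m$ levels $i<m$ at which $R_i(s)$ is not regular. For regular $R$,
induction on $\#J'$ in (\ref{spread}) gives
\begin{equation}\label{frost}
\pi_{R,J'}^*(K^{-q})\le K^{c_2\#J'}K^{-q\min(d,\sum_{j\in J'}1/H_j)},\qquad0\le q<b.
\end{equation}
Take $q=b-1$, and put $c_3=c_2(N+1)+d+1$. For regular $R$ and every $y$,
\begin{equation}\label{cnt1}
\#\Big\{a\in\cA_i:\Big|\sum_jY_{R,j}(a_j)-y\Big|\le K/\ell\Big\}\le K^{c_3}\ell^\eta.
\end{equation}

Next let the labels at level $i$ be the subsets $U$ of
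$\prod_{j\notin J}\cA_{i,j}$. For $j\in J$, restrict the uniform probability on
$\prod_{j'\ne j}\cA_{i,j'}$ to $\{a_{J^c}\in U\}$, and let $\nu^j_{R,U}$ be its
image under $\sum_{j'\ne j}Y_{R,j'}$. Lemma \ref{spr} applies to these
measures. Put $\kappa_0=\min(1,\eta)/d$ and $d_j=\min(d,Q-1/H_j)$, so that
$1/H_j+(1-\kappa_0)d_j\ge d$. If $R$ is regular and $U$ has density at most
$\vartheta$, then by (\ref{frost})
\[
(\nu^j_{R,U})^*(K^{-q})\le\min(\vartheta,K^{c_2N-qd_j})
\le K^{c_2N}\vartheta^{\kappa_0}K^{-q(1-\kappa_0)d_j}.
\]
Hence $\Theta_j(\nu^j_{R,U},b-1)\le K^{c_2N}\vartheta^{\kappa_0}(K/\ell)^d$. If
in addition $\pi_{R,j}$ spreads $\nu^j_{R,U}$ for at least one $j\in J$, then
for every $y$
\begin{equation}\label{cnt2}
\#\Big\{a\in\cA_i:a_{J^c}\in U,\ \Big|\sum_jY_{R,j}(a_j)-y\Big|\le K/\ell\Big\}
\le K^{c_3}\ell^\eta\vartheta^{\kappa_0}.
\end{equation}

Let $P,S$ be as in the proposition. Write $v=m_0v_*$, $v'=mv_*$ and
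$m'=m-m_0\ge\theta m$. For a descendant $P'$ of $P$ at a level $i\in[m_0,m)$,
let $U(P')$ be the set of digits of those children in which the density of $S$
exceeds $\ell^{\theta/2}$ times its density in $P'$. We call these digits
\emph{heavy}. Their proportion is at most $\ell^{-\theta/2}$. Along the
ancestors of a point of $S$, the density rises from at most
$\ell^{-\theta m'}$ to $1$, and each step multiplies it by at most
$\ell^{Q+1}$. So every point of $S$ has at least $\theta m'/(2Q+2)$ heavy
digits.

Each of the at most $2^{N+Qw}$ descendants of $P$ at level $m$ determines a
sequence of labels $U(P')$. For each of these sequences, discard the
rectangles $I\in\cR_J(v)$ all of whose sides are exceptional in Lemma
\ref{spr}. At most $k_0^N2^{N+Qw}\le2^{(Q+1)w}$ rectangles are discarded when
$m$ is large.

Let $I$ be one of the remaining rectangles, and fix $x$. In each member of
$\cR_m$ that meets $(I\times S)\cap X^{-1}(x)$, choose a point $s$ of this
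intersection. Call a level $i\in[m_0,m)$ \emph{bad} for $s$ if
$|\Delta_i(s)|>K/\ell$, or if $R=R_i(s)$ is not regular, or if no $\pi_{R,j}$
with $j\in J$ spreads $\nu^j_{R,U}$, where $U$ is the label of the
$J^c$-projection of $R$. By Lemmas \ref{approx} and \ref{spr}, $s$ has at most
$c\ep m$ bad levels. Classify its other levels as heavy or light according to
its digit.

For each of the $3^{m'}$ patterns, consider the tree of ancestors of the chosen
points with that pattern. Its branching is at most $\ell^{Q+1}$ at a bad
level. By (\ref{cnt1}) and (\ref{cnt2}) with $y=\ell^ix$, it is at most
$K^{c_3}\ell^\eta$ at a light level and at most
$K^{c_3}\ell^{\eta-\kappa_0\theta/2}$ at a heavy level. With
$\kappa=\kappa_0\theta^2/(16Q+16)$, the number of chosen points is therefore at
most $(3K^{c_3})^{m'}\ell^{(\eta-4\kappa)m'+c\ep m}$. Proposition \ref{LT}(ii)
gives
\[
L(x,I\times S)\le C\,\ell^{-m_0\eta}\,\ell^{-4\kappa m'+(c_3+1)m'/b+c\ep m'/\theta}.
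\]
Choose $b\ge(c_3+1)/\kappa$ and $\ep\le\kappa\theta/c$. For large $m$ the right
side is at most $\ell^{-m_0\eta-\kappa m'}=2^{-v\eta-\kappa w}$.
\end{proof}

\section{Uniform dimension results for the inverse images}\label{S4}

Let
\[
g(u)=u\eta+\sum_{j=1}^N(1-u/H_j)_+,\qquad0\le u\le1.
\]
This function is positive and piecewise linear, with breaks at the $H_k$.
Evaluating at these points shows that
$\beta(\gamma)=\min_{H_1\le u\le H_N}\{g(u)+\gamma u\}$. For a finite measure
$\nu$ on $\R^d$ and $0<r<1$, put
\[
\Phi_\nu(x,r)=\sup_{H_1\le u\le H_N}r^{g(u)}\,\nu(B(x,r^u)).
\]
Let $\underline\phi_\nu(x)$ and $\overline\phi_\nu(x)$ be the lower and upper
limits of $\log\Phi_\nu(x,r)/\log r$ as $r\to0$. Since $\Phi_\nu$ is monotone in
$r$, they can be computed along any geometric sequence, and they are invariant
under dilations of $\R^d$. Define the dimension profile
\[
\Dim F=\sup_\nu\ \mathop{\rm ess\,inf}_{x\sim\nu}\ \overline\phi_\nu(x),
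\]
where $\nu$ runs over the probability measures with compact support in $F$.

\begin{theorem}\label{main}
Let $X$ be given by (\ref{def}), with $\a\in(0,2]$ and $\sum_j1/H_j>d$. With
probability one, the following hold for all nonempty Borel sets
$F\subseteq\R^d$:
\begin{itemize}
\item[(i)] $\displaystyle\dimh X^{-1}(F)=\min_{1\le k\le N}
\Big\{\sum_{j=1}^k\frac{H_k}{H_j}+N-k-H_k(d-\dimh F)\Big\}$;
\item[(ii)] $\dimp X^{-1}(F)=\Dim F$.
\end{itemize}
\end{theorem}

Write $\underline d_\mu,\overline d_\mu$ for the lower and upper local
dimensions of a finite measure $\mu$. They can be computed $\mu$-almost
everywhere from the dyadic cubes $D_n(t)\ni t$ of side $2^{-n}$. We recall the
following facts for a nonempty Borel set $E$ (Cutler (1995); Falconer (1997),
Chapter 10). Every finite measure carried by $E$ satisfies
$\underline d_\mu\le\dimh E$ and $\overline d_\mu\le\dimp E$ almost everywhere.
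Moreover, $\dimh E$ and $\dimp E$ are the suprema of
${\rm ess\,inf}\,\underline d_\mu$ and ${\rm ess\,inf}\,\overline d_\mu$ over
the probability measures with compact support in $E$.

We need two lemmas. In both, the path is fixed in the event of probability one
on which Lemma \ref{known}(i), Proposition \ref{LT}, and Proposition \ref{key}
for all rational $\theta$, hold. In particular, the measures may depend on the
path.

\begin{lemma}\label{up}
Let $\mu$ be a finite measure on $T$ and let $\nu$ be its image under $X$. For
$\mu$-almost every $t$, $\underline d_\mu(t)\le\underline\phi_\nu(X(t))$ and
$\overline d_\mu(t)\le\overline\phi_\nu(X(t))$.
\end{lemma}

\begin{proof}
Fix $\ep>0$. For integers $0\le v\le n$, let $E_{n,v}$ be the set of $t$ with
\[
\mu(D_n(t))<2^{-ng(v/n)-2\ep n}\,\nu(B(X(t),2^{-v})).
\]
Let $U\subset\R^d$ be a dyadic cube of side $2^{-v}$. By Proposition
\ref{LT}(iii), $X^{-1}(U)$ meets at most $C2^{v\eta+\ep n}$ members of
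$\cR(v)$. Each of them meets at most $c2^{\sum_j(n-v/H_j)_+}$ cubes $D_n$.
Hence $\mu(E_{n,v}\cap X^{-1}(U))\le C2^{-\ep n}\nu(3U)$, where $3U$ is the
concentric cube of three times the side. Sum over $U,v,n$ and apply the
Borel--Cantelli lemma. Taking $v=\lfloor nu\rfloor$, we get
$\mu(D_n(t))\ge c2^{-2\ep n}\Phi_\nu(X(t),2^{-n})$ for almost every $t$ and all
large $n$.
\end{proof}

\begin{lemma}\label{low}
Let $\nu$ be a probability measure on $\R^d$, and let
$\mu=\int L(x,\cdot\cap T)\,\nu(dx)$. For $\mu$-almost every $t$,
$\underline d_\mu(t)\ge\underline\phi_\nu(X(t))$ and
$\overline d_\mu(t)\ge\overline\phi_\nu(X(t))$.
\end{lemma}

\begin{proof}
Fix a small rational $\theta$, with $\kappa,v_*$ as in Proposition \ref{key}.
For large $n$, put $w=v_*\lceil\theta n/v_*\rceil$ and
$v_i=v_*\lfloor nH_1/v_*\rfloor+iw$. Let $p$ be the first index with
$v_p\ge nH_N$; then $v_p\le n$. In this proof $R_i(t)$ denotes the member of
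$\cR(v_i)$ containing $t$, and $P_i(t)$ is the dyadic rectangle containing $t$
with sides $\max(2^{-n},h_j(v_i))$. Thus $P_0(t)=R_0(t)$ and $P_p(t)=D_n(t)$.
Call the index $i$
\begin{itemize}
\item \emph{plain} if $i<p$ and $(v_i,v_{i+1})$ contains none of the numbers
$nH_j$;
\item \emph{crowded} for $t$ if $\mu(P_i(t))>2^{(Q+2)w}\mu(R_i(t))$;
\item \emph{steep} for $t$ if $i<p$ and
$\mu(P_{i+1}(t))/|P_{i+1}(t)|>2^{\theta w}\mu(P_i(t))/|P_i(t)|$.
\end{itemize}

Let $i$ be plain. We estimate the mass of the points for which $i$ is both
crowded and steep. The set $J=\{j:nH_j\le v_i\}$ is proper. If it is empty,
then $P_i=R_i$ and there are no such points. Otherwise each $P_i$ has the form
$P^J\times P$ with $P\in\cR_{J^c}(v_i)$. Its steep points form a set
$P^J\times S$, where $S$ is a union of members of $\cR_{J^c}(v_{i+1})$ and
$|S|\le2^{-\theta w}|P|$. Apply Proposition \ref{key} to $P$ and $S$.

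The exceptional rectangles $R=I\times P\subseteq P_i$ on which $i$ is crowded
have total mass at most $2^{(Q+1)w}2^{-(Q+2)w}\mu(P_i)$. For a nonexceptional
one, $\mu(I\times S)\le2^{-v_i\eta-\kappa w}\nu(X(\overline R))$. By
Proposition \ref{LT}(iii),
\[
\sum_{R\in\cR(v_i)}\nu(X(\overline R))\le C2^{v_i\eta+\kappa w/2}.
\]
So the points in question have mass at most $2^{-w}\mu(T)+C2^{-\kappa w/2}$.
This is summable in $n$, and $p$ is bounded. Hence, for almost every $t$ and
all large $n$, no plain index is both crowded and steep.

For such $t$ and $n$, let $i$ be the last index that is not crowded. It exists
because $0$ is not crowded. No later plain index is steep. At the remaining
steps from $i$ to $p$, of which there are at most $N+1$, the density of $\mu$
grows by a factor of at most $2^{N+Qw}$. With $u=v_i/n$, we obtain from
Proposition \ref{LT}(ii) and Lemma \ref{known}(i)
\[
\mu(D_n(t))\le2^{c\theta n}\,\frac{|D_n(t)|}{|P_i(t)|}\,\mu(R_i(t))
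\le2^{c\theta n}\,2^{-ng(u)}\,\nu\big(B(X(t),C2^{-nu(1-\theta)})\big).
\]
The number $u$ lies within $2\theta$ of $[H_1,H_N]$. Therefore
$\mu(D_n(t))\le2^{c\theta n}\Phi_\nu(X(t),2^{-n(1-c\theta)})$ for large $n$.
Letting $\theta\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{scal}), almost surely both lemmas hold on each of the rectangles
$T_k=\prod_j[2^{k_j},2^{k_j+1})$, $k\in{\mathbb Z}^N$. Fix a path for which
this is so and for which Proposition \ref{pos} holds. The definition of
$\Phi_\nu$ gives, for every $\nu$ and $x$,
\begin{equation}\label{phi}
\underline\phi_\nu(x)=\beta(\underline d_\nu(x)),\qquad
\overline\phi_\nu(x)\le\beta(\overline d_\nu(x)).
\end{equation}

Let $\mu$ be a probability measure with compact support in
$X^{-1}(F)\cap T_k$. Its image $\nu$ has compact support in $F$. By Lemma
\ref{up} and (\ref{phi}), $\underline d_\mu\le\beta(\dimh F)$ almost everywhere,
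and ${\rm ess\,inf}\,\overline d_\mu\le\Dim F$. Taking suprema over $\mu$ and
$k$ gives the upper bounds in (i) and (ii).

Conversely, let $\nu$ be a probability measure with compact support in $F$. By
Proposition \ref{pos}, the measure $\mu=\int L(x,\cdot\cap T_k)\,\nu(dx)$ is
nonzero for some $k$. It is finite and carried by $X^{-1}(F)$, and its image
$L(x,T_k)\,\nu(dx)$ is absolutely continuous with respect to $\nu$. By Lemma
\ref{low} and (\ref{phi}),
\[
\dimh X^{-1}(F)\ge\beta({\rm ess\,inf}\,\underline d_\nu),\qquad
\dimp X^{-1}(F)\ge{\rm ess\,inf}\,\overline\phi_\nu.
\]
Taking suprema over $\nu$ completes the proof.
\end{proof}

\begin{remark}
By (\ref{phi}), $\beta(\dimh F)\le\Dim F\le\beta(\dimp F)$. So the two
dimensions of $X^{-1}(F)$ agree whenever those of $F$ do. If
$\#\{j:H_j=H_1\}\ge H_1d$, then $g$ is nondecreasing on $[H_1,H_N]$, and the
supremum defining $\Phi_\nu$ is attained at $u=H_1$. In this case (ii) reads
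\[
\dimp X^{-1}(F)=N-H_1(d-\dimp F).
\]
This applies in particular when $d=1$ or $H_1=\cdots=H_N$.
\end{remark}

\begin{remark}
In general $\dimp F$ does not determine $\dimp X^{-1}(F)$. Let $N=2$,
$H_1<H_2$, $1/H_1<d<Q$ and $\gamma=d-1/H_1$. Then $g(u)+\gamma u=\beta(\gamma)$
throughout $[H_1,H_2]$. A set whose Hausdorff and packing dimensions both equal
$\gamma$ has profile $\beta(\gamma)$.

Now let $k_l=2^{l^2}$, and let $F$ consist of the points of $[0,1]^d$ whose
binary digits vanish outside the positions in
$\bigcup_l((1-\gamma/d)k_l,k_l]$. Let $f(v)$ be $d$ times the number of these
positions not exceeding $v$. Then $\dimp F=\limsup f(v)/v=\gamma$. For any
$\nu$ on $F$, the Borel--Cantelli lemma gives
$\nu(B(x,2^{-v}))\ge v^{-2}2^{-f(v)}$ for almost every $x$ and all large
integers $v$. Hence
\[
\Dim F\le\limsup_{n\to\infty}\ \min_{u\in\{H_1,H_2\}}\{g(u)+f(nu)/n\}<\beta(\gamma).
\]
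The last inequality holds because, for large $v$, $f(v)/v$ is close to $\gamma$
only if $v/k_l$ is close to $1$ for some $l$, and this cannot happen for both
$v=nH_1$ and $v=nH_2$.
\end{remark}

We close with three questions that our method does not settle.
\begin{itemize}
\item For $\a<1$, does sectorial local nondeterminism hold with a constant
independent of the number of points? Proposition \ref{comp} gives only a
constant $c(n)$.
\item Is there a uniform result for linear fractional stable sheets? This was
asked in [ASX]. Both Lemma \ref{known}(i) and the argument of Lemma \ref{dec}
are specific to the harmonizable case.
\item Can Theorem \ref{main} be refined to a uniform comparison of Hausdorff
measures? Our estimates lose small powers of the scale at several places.
\end{itemize}

\end{document}
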